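\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{introthm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\HH}{{\rm HH}}
\newcommand{\HP}{{\rm HP}}
\newcommand{\THH}{{\rm THH}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\gr}{{\rm gr}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}
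\DeclareMathOperator{\df}{def}

\begin{document}

\title[Noncommutative degeneration and liftings]{Failure of noncommutative Hodge-to-de Rham degeneration for liftable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth and proper dg category over a perfect field of characteristic $p$
that lifts modulo $p^2$. By theorems of Kaledin and Mathew, its Hodge-to-de Rham
spectral sequence degenerates if its Hochschild (co)homology has small amplitude
compared with $p$. We prove that such a restriction is necessary and that Mathew's
bound is optimal. For every $p$ there is a category which lifts to the Witt vectors,
has Hochschild homology in degrees $[-p-1,p+1]$, and has a non-degenerate spectral
sequence. For $p\geq 5$ we also give explicit non-degenerate examples coming from
Shimura curves.
\end{abstract}

\maketitle

\section*{Introduction}

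Let $\mc{C}$ be a smooth and proper dg category over a field $k$. Its Hochschild
homology and its periodic cyclic homology are related by the noncommutative
Hodge-to-de Rham spectral sequence
\begin{equation*}\tag{$*$}
\HH_*(\mc{C}/k)[u^{\pm 1}]\Rightarrow \HP_*(\mc{C}/k).
\end{equation*}
Kaledin \cite{Kaledin1}, \cite{Kaledin2} proved that $(*)$ degenerates in
characteristic zero. He deduced this from an analogue of the theorem of Deligne and
Illusie \cite{DI}: if $k$ is perfect of characteristic $p$, if $\mc{C}$ lifts to
$W_2(k)$, and if $\HH^i(\mc{C}/k)=0$ for $i\geq 2p$, then $(*)$ degenerates. Mathew
\cite[Theorem~1.2]{Mathew} showed that the last condition can be replaced by
$$
\HH_i(\mc{C}/k)=0\qquad \text{for $|i|>p$.}
$$
On the other hand, a lifting to the sphere spectrum forces degeneration without any
bound \cite[\S3]{Mathew}; for intermediate liftings see \cite{Devalapurkar}.

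This leaves the question whether a lifting to $W_2(k)$, or to $W(k)$, is sufficient
by itself. We show that it is not, and that the failure begins in the first case not
covered by Mathew's theorem.

\begin{introthm}[Theorem \ref{thm-sharp}]\label{intro-sharp}
Let $p$ be any prime and $k=\overline{\F}_p$. There is a smooth and proper dg category
over $W(k)$ whose reduction $\mc{C}$ satisfies $\HH_i(\mc{C}/k)=0$ for $|i|>p+1$, and
for which $(*)$ does not degenerate.
\end{introthm}

The commutative version of the question was asked by Deligne and Illusie. It was
answered by Petrov \cite{Petrov}, who constructed a liftable variety of dimension
$p+1$ with non-degenerate Hodge-to-de Rham spectral sequence. Our category is the
category of perfect complexes on Petrov's variety, and what has to be proved is that
the failure remains visible there. Antieau, Bhatt and Mathew observed that this is
so whenever the Hochschild-Kostant-Rosenberg (HKR) spectral sequence degenerates
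\cite[\S3]{ABM}. That holds in dimension $\leq p$ \cite{AV}, which is exactly the range
where liftable varieties give no counterexample, and it is false in general \cite{ABM}.
We prove a comparison that makes no assumption on the HKR spectral sequence.

For a smooth and proper $k$-scheme $X$ we measure the failure of degeneration by
\begin{align*}
\df_{\dR}(X)&:=\sum_{i,j}\dim H^j(X,\Omega^i_X)-\sum_n\dim H^n_{\dR}(X),\\
\df_{\rm nc}(X)&:=\sum_n \dim \HH_n(X)-\dim \HP_0(X)-\dim \HP_1(X).
\end{align*}
The first number vanishes if and only if the usual spectral sequence degenerates, the
second if and only if $(*)$ degenerates for $\Perf(X)$.

\begin{introthm}[Theorem \ref{thm-main}]\label{intro-main}
Let $k$ be a perfect field of characteristic $p$. Let $X$ be a smooth and proper
$k$-scheme of pure dimension $p+1$ that lifts to $W_2(k)$. Then
$$
\df_{\rm nc}(X)=\df_{\dR}(X)=4\cdot\Big(\sum_{i+j=p}\dim H^j(X,\Omega^i_X)-\dim H^p_{\dR}(X)\Big).
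$$
\end{introthm}

For the proof we refine the splitting used by Mathew so that it respects the motivic
filtration of Bhatt, Morrow and Scholze \cite{BMS}. This identifies the only possible
noncommutative obstruction with a differential of the conjugate spectral sequence.

In Section \ref{section-Kuga} we give a second family of examples. They have larger
dimension, but they are explicit, and the proof uses neither Petrov's theorem nor
topological Hochschild homology.

\begin{introthm}[Theorem \ref{thm-Kuga}]\label{intro-Kuga}
Let $p\geq 5$. Let $\mathbf{A}\xr{}\mathbf{C}$ be the universal abelian surface over a
compact Shimura curve over $\Z_p$ as in \ref{subsection-Shimura}. For every
$r\geq p$, the spectral sequence $(*)$ does not degenerate for the special fibre of
the $r$-th fibre power of $\mathbf{A}$ over $\mathbf{C}$.
\end{introthm}

Here we produce classes in Hodge cohomology from the $(p-1)$-st power of the
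Kodaira-Spencer map, and we show with the Gauss-Manin connection that they cannot all
come from de Rham cohomology. For varieties fibred over a curve, the Kodaira-Spencer
class was used earlier by Petrov to obtain non-semisimple Sen operators \cite{Petrov}.

One reason for interest in the question is a conjecture of Kontsevich
\cite{Kontsevich}. It predicts, with no bound on the amplitude, that for the reduction
of a flat dg algebra over $\Z_p$ the differentials $b+uB$ and $b$ on Laurent
polynomials of Hochschild chains give quasi-isomorphic complexes. The Morita invariant
form of the first complex is Kaledin's co-periodic cyclic complex, which computes $\HP$
for smooth and proper algebras in characteristic $p$ \cite{Kaledin3}. In this form the
conjecture is disproved by Theorem \ref{intro-Kuga}.

\section{Topological Hochschild homology}

\subsection{}\label{subsection-THH}
From now on $k$ is a perfect field of characteristic $p$. We write $T:=\THH(k)$. By
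B\"okstedt's theorem, $\pi_*T=k[\sigma]$ with $\sigma$ of degree $2$. For a $T$-module
$M$ we denote by $M/\sigma^m$ the cofibre of $\sigma^m:\Sigma^{2m}M\xr{}M$. We will use
the following facts from \cite[\S2, \S3]{Mathew}.
\begin{enumerate}
\item[(T1)] $\THH$ is a symmetric monoidal functor from dg categories over $k$ to
$T$-modules, and $\THH(\mc{C})/\sigma=\HH(\mc{C}/k)$.
\item[(T2)] Every perfect $T$-module $M$ is a finite direct sum of shifts of $T$ and of
modules $T/\sigma^{\ell}$, $\ell\geq 1$. We write $\rk M$ for the number of summands of
the first kind.
\item[(T3)] If $\mc{C}$ is smooth and proper, then $\THH(\mc{C})$ is perfect and
$\HP_i(\mc{C}/k)$ is the Frobenius twist of $\pi_i\THH(\mc{C})[\sigma^{-1}]$. In
particular,
$$\rk\THH(\mc{C})=\dim \HP_0(\mc{C}/k)+\dim \HP_1(\mc{C}/k).$$
\item[(T4)] Set $R:=\tau_{\leq 2p-2}T$. The morphism of $E_\infty$-rings
$\THH(W_2(k))\xr{}T\xr{}R$ factors through $j:k\xr{}T\xr{}R$.
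\end{enumerate}

\subsection{}
For every $T$-module $M$ there is a cofibre sequence
\begin{equation}\label{equation-cofibre}
\Sigma^{2p}M/\sigma\xr{\sigma^p}M/\sigma^{p+1}\xr{}M/\sigma^p.
\end{equation}
We denote its boundary map in degree $p$ by
$$
\partial:\pi_p(M/\sigma^p)\xr{}\pi_{-p-1}(M/\sigma).
$$

\begin{lemma}\label{lemma-modules}
Let $M$ be a perfect $T$-module with the following properties:
\begin{enumerate}
\item $\pi_*(M/\sigma^p)\xr{}\pi_*(M/\sigma)$ is surjective,
\item $\pi_i(M/\sigma)=0$ for $|i|>p+1$,
\item $M$ is equivalent to its $T$-linear dual.
\end{enumerate}
Then $\partial$ vanishes on the kernel of $\pi_p(M/\sigma^p)\xr{}\pi_p(M/\sigma)$, and
$$
\dim \pi_*(M/\sigma)-\rk M=4\cdot\dim {\rm im}(\partial).
$$
\begin{proof}
Write $M_*=\pi_*M$, let $M_*[\sigma^m]$ be the kernel of $\sigma^m$, and let
$N\subset M_*$ be the $k[\sigma]$-torsion submodule. We have exact sequences
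\begin{equation}\label{equation-mod-sigma}
0\xr{}(M_*/\sigma^m)_i\xr{}\pi_i(M/\sigma^m)\xr{}M_*[\sigma^m]_{i-2m-1}\xr{}0.
\end{equation}
The projection $M/\sigma^{m+1}\xr{}M/\sigma^m$ induces the natural surjection on the
left hand terms and multiplication by $\sigma$ on the right hand terms.

Decompose $M$ as in (T2), and let $\Sigma^aT/\sigma^\ell$ be a summand. Property (1)
says that $\sigma^{p-1}:M_*[\sigma^p]\xr{}M_*[\sigma]$ is surjective, hence
$\ell\geq p$. The summand contributes two classes to $\pi_*(M/\sigma)$, of degrees $a$
and $a+2\ell+1$. By (2) we get
$$
\ell=p,\qquad a\in\{-p-1,-p\}.
$$
The dual of $\Sigma^aT/\sigma^p$ is $\Sigma^{-a-2p-1}T/\sigma^p$, so duality exchanges
the two values of $a$. By (3), each of them occurs the same number of times, say $t$.
Therefore $\dim\pi_*(M/\sigma)-\rk M=4t$.

We now know that $N$ is free over $k[\sigma]/\sigma^p$. The kernel of $\partial$ is the
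image of $\pi_p(M/\sigma^{p+1})$. By \eqref{equation-mod-sigma} it is the preimage of
$(\sigma N)_{-p-1}$ under the surjection $\pi_p(M/\sigma^p)\xr{}N_{-p-1}$. Thus
$$
\dim{\rm im}(\partial)=\dim (N/\sigma N)_{-p-1}=t.
$$
Finally, a class in $\pi_p(M/\sigma^p)$ that vanishes in $\pi_p(M/\sigma)$ maps to
$N[\sigma^{p-1}]=\sigma N$, and so it lies in the kernel of $\partial$.
\end{proof}
\end{lemma}

\section{The motivic filtration of a liftable scheme}\label{section-filtration}

\subsection{}\label{subsection-cover}
Let $X$ be a smooth and proper $k$-scheme of pure dimension $d$, and let $X_1$ be a flat
lifting to $W_2(k)$. Choose a finite affine open covering $\{U_i\}$ of $X_1$ together
with \'etale morphisms $U_i\xr{}\Spec\, W_2(k)[x_1,\dots,x_d]$, and set
$$
S^0:=\prod_i\OO(U_i)\otimes_{W_2(k)[x_1,\dots,x_d]}W_2(k)[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}].
$$
The morphism $\Spec(S^0)\xr{}X_1$ is faithfully flat. Since $X_1$ is separated, its
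\v{C}ech nerve is the spectrum of a cosimplicial flat $W_2(k)$-algebra $S^\bullet$. We
set $B^\bullet:=S^\bullet/p$.

The ring $B^0$ is perfect, and $\Spec(B^0)\xr{}X$ is a quasisyntomic covering. Each
$B^n$ is quasisyntomic and is a quotient of the perfect ring $(B^0)^{\otimes_k(n+1)}$.
Hence each $B^n$ is quasiregular semiperfect in the sense of \cite[\S8]{BMS}.

\subsection{}
We need the following results of \cite{BMS}. Here $B$ is a quasiregular semiperfect
$k$-algebra, and $L\Omega_B$ is its derived de Rham complex.
\begin{enumerate}
\item[(B1)] The functors $\THH$, $\HH(-/k)$ and $\wedge^nL_{-/k}$ satisfy faithfully
flat descent \cite[\S3]{BMS}. Consequently, so do the steps of the HKR filtration on
$\HH(-/k)$ and of the conjugate filtration on $L\Omega$.
\item[(B2)] The spectra $\THH(B)$ and $\HH(B/k)$ have homotopy only in even degrees, so
that $\sigma$ is injective on $\pi_*\THH(B)$. The $n$-th step of the HKR filtration is
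$\tau_{\geq 2n}\HH(B/k)$ \cite[\S5, Theorem~7.1]{BMS}.
\item[(B3)] There are natural Frobenius-semilinear isomorphisms
$\pi_{2n}\THH(B)\cong {\rm Fil}^{\rm conj}_nL\Omega_B$, under which $\sigma$ becomes
the inclusion of one step in the next \cite[Proposition~8.12, Theorems~8.14
and~8.17]{BMS}.
\end{enumerate}
On a smooth scheme, the HKR filtration and the conjugate filtration are the canonical
filtrations of the Hochschild complex and of the de Rham complex, respectively.

We write $\THH(X)=\THH(\Perf(X))$ and $Q_m:=\THH(X)/\sigma^m$; thus
$\pi_*Q_1=\HH_*(X)$. By Zariski descent \cite{BM} and (B1) we have
$Q_m=\Tot(\THH(B^\bullet)/\sigma^m)$. We define
$$
F^nQ_m:=\Tot\big(\tau_{\geq 2n}(\THH(B^\bullet)/\sigma^m)\big).
$$
Then $F^0Q_m=Q_m$, and (B1)--(B3) give
\begin{equation}\label{equation-gr}
\gr^nQ_m\cong \Sigma^{2n}R\Gamma(X,\tau^{[n-m+1,n]}\Omega^\bullet_X),
\end{equation}
where $\tau^{[a,b]}$ is the cone of $\tau^{\leq a-1}\xr{}\tau^{\leq b}$. For $m=1$ the
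filtration is the HKR filtration, with graded pieces $\Sigma^nR\Gamma(X,\Omega^n_X)$.
We write $\mc{H}^n$ for the $n$-th cohomology sheaf of $\Omega^\bullet_X$.

\subsection{}
The next lemma is a filtered form of the splitting in \cite[\S3]{Mathew}.

\begin{lemma}\label{lemma-section}
The projections $F^nQ_p\xr{}F^nQ_1$ admit sections $s$ that are compatible for
varying $n$.
\begin{proof}
Let $S$ be a flat $W_2(k)$-algebra and $B=S/p$. Since $B=S\otimes^L_{W_2(k)}k$, we have
$\THH(B)=\THH(S)\otimes_{\THH(W_2(k))}T$. As a morphism of $T$-modules,
$T/\sigma^p\xr{}T/\sigma$ is the truncation $R\xr{}k$. Therefore the projection
$\THH(B)/\sigma^p\xr{}\THH(B)/\sigma$ is
$$
\THH(S)\otimes_{\THH(W_2(k))}R\xr{}\THH(S)\otimes_{\THH(W_2(k))}k.
$$
By (T4), $j$ is a section of $R\xr{}k$ as a morphism of $\THH(W_2(k))$-algebras. Thus
${\rm id}\otimes j$ is a section of the projection, and it is functorial in $S$. We
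evaluate it on $S^\bullet$, apply $\tau_{\geq 2n}$, and totalize.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma-edge}
The following statements hold.
\begin{enumerate}
\item $\pi_iQ_1=0$ for $|i|>d$, and $\pi_{-d}Q_1\xr{}\pi_{-d}\gr^0Q_1$ is bijective.
\item The map $\pi_{d-1}F^{d-1}Q_1\xr{}\pi_{d-1}Q_1$ is bijective.
\item The map $\pi_{d-1}F^{d-1}Q_1\xr{}\pi_{d-1}\gr^{d-1}Q_1$ is surjective.
\end{enumerate}
\begin{proof}
We have $F^{d+1}Q_1=0$, and $\gr^nQ_1$ has homotopy only in degrees $[n-d,n]$. This
gives (1) and (2).

For (3) it is enough to see that $\pi_*F^dQ_1\xr{}\pi_*Q_1$ is injective. Let $\Delta$
be the diagonal of $X$ and $E:=L\Delta^*\Delta_*\OO_X$. Then $Q_1=R\Gamma(X,E)$ and
$F^dQ_1=R\Gamma(X,\tau^{\leq -d}E)$. The dual of the perfect complex $\Delta_*\OO_X$ is
$\Delta_*\omega_X^{-1}[-d]$, hence
$$
E\cong E^\vee\otimes\omega_X[d].
$$
The unit and the augmentation make $\OO_X$ a direct summand of $E$. By duality,
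$\omega_X[d]$ is a direct summand as well. The lowest cohomology sheaf of $E$ is a line
bundle in degree $-d$, so this summand is $\tau^{\leq-d}E$.
\end{proof}
\end{lemma}

\section{Comparison in dimension $p+1$}

\subsection{Formulation of the main theorem}
For a smooth and proper $k$-scheme $X$ we set
$$
\rho_n(X):=\sum_{i+j=n}\dim H^j(X,\Omega^i_X)-\dim H^n_{\dR}(X),
$$
so that $\df_{\dR}(X)=\sum_n\rho_n(X)$.

\begin{thm}\label{thm-main}
Let $X$ be a smooth and proper $k$-scheme of pure dimension $p+1$ that lifts to
$W_2(k)$. Then
$$
\df_{\rm nc}(X)=\df_{\dR}(X)=4\rho_p(X).
$$
In particular, $(*)$ degenerates for $\Perf(X)$ if and only if the Hodge-to-de Rham
spectral sequence of $X$ degenerates.
\end{thm}

\subsection{Proof of the main theorem}
We use the refinement of the Deligne-Illusie theorem due to Drinfeld and Bhatt-Lurie
\cite[\S4.7]{BL} (see also \cite[\S1.1]{Petrov}): if $X$ is smooth and lifts to
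$W_2(k)$, then in the derived category
\begin{equation}\label{equation-Drinfeld}
\Omega^\bullet_X\cong K_0\oplus\dots\oplus K_{p-1},
\end{equation}
where $K_i$ has cohomology sheaves only in degrees congruent to $i$ modulo $p$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Step 1.} We compute $\df_{\dR}(X)$. Since $\dim X=p+1$, the decomposition
\eqref{equation-Drinfeld} leaves only two possible differentials in the conjugate
spectral sequence:
$$
e:H^0(X,\mc{H}^p)\xr{}H^{p+1}(X,\mc{H}^0),\qquad
e':H^0(X,\mc{H}^{p+1})\xr{}H^{p+1}(X,\mc{H}^1).
$$
By the Cartier isomorphism,
$$
\rho_p=\rk e,\qquad \rho_{p+1}=\rk e+\rk e',\qquad \rho_{p+2}=\rk e',
$$
and all other $\rho_n$ vanish. Serre duality and Poincar\'e duality give
$\rho_n=\rho_{2p+2-n}$, hence $\rho_p=\rho_{p+2}$. Thus
$\df_{\dR}(X)=4\rho_p=4\rk e$.

We also read off from \eqref{equation-Drinfeld} that the boundary map
$$
H^p(X,\tau^{[1,p]}\Omega^\bullet_X)\xr{}H^{p+1}(X,\mc{H}^0)
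$$
attached to $\tau^{\leq p}\Omega_X^\bullet$ is, up to sign, the projection to
$H^0(X,\mc{H}^p)$ followed by $e$.

\emph{Step 2.} We claim that $M=\THH(X)$ satisfies the assumptions of Lemma
\ref{lemma-modules}. It is perfect by (T3). Property (1) follows from Lemma
\ref{lemma-section} with $n=0$, and (2) from Lemma \ref{lemma-edge}. The dual of the
smooth and proper category $\Perf(X)$ is $\Perf(X)^{\rm op}\cong\Perf(X)$, so (3)
follows from (T1). In view of (T3) we obtain
$$
\df_{\rm nc}(X)=4\cdot\dim{\rm im}(\partial).
$$
Moreover, $\partial$ vanishes on the kernel of $\pi_pQ_p\xr{}\pi_pQ_1$. Hence it has
the same image as
$$
\partial\circ s:\pi_pQ_1\xr{}\pi_{-p-1}Q_1.
$$

\emph{Step 3.} We compare $\partial\circ s$ with $e$. For $M=\THH(B^n)$, the sequence
\eqref{equation-cofibre} induces short exact sequences on homotopy groups by (B2). It
therefore remains a cofibre sequence after truncation. By totalizing and using
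\eqref{equation-gr} we get a commutative diagram whose rows are cofibre sequences:
$$
\xymatrix@C=1.2em{
\Sigma^{2p}Q_1\ar[r]&Q_{p+1}\ar[r]&Q_p\\
\Sigma^{2p}F^0Q_1\ar[r]\ar[u]^{=}\ar[d]&F^pQ_{p+1}\ar[r]\ar[u]\ar[d]&F^pQ_p\ar[u]\ar[d]\\
\Sigma^{2p}R\Gamma(X,\mc{H}^0)\ar[r]&\Sigma^{2p}R\Gamma(X,\tau^{\leq p}\Omega_X^\bullet)\ar[r]&
\Sigma^{2p}R\Gamma(X,\tau^{[1,p]}\Omega_X^\bullet).
}
$$
Lemma \ref{lemma-edge}, with $d=p+1$, provides a surjection and a semilinear bijection
$$
\alpha:\pi_pQ_1=\pi_pF^pQ_1\xr{}H^0(X,\mc{H}^p),\qquad
\beta:\pi_{-p-1}Q_1\xr{\cong}H^{p+1}(X,\mc{H}^0).
$$
Let $x\in\pi_pF^pQ_1$. By Lemma \ref{lemma-section}, $s(x)$ is a class in
$\pi_pF^pQ_p$ that projects to $x$. Its image in
$H^p(X,\tau^{[1,p]}\Omega^\bullet_X)$ therefore projects to $\alpha(x)$. Comparing the
boundary maps of the three rows and using Step 1, we find
$$
\beta(\partial s(x))=\pm e(\alpha(x)).
$$
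Thus $\beta$ maps the image of $\partial\circ s$ onto the image of $e$. By Step 2,
$\df_{\rm nc}(X)=4\rk e$.
\end{proof}

\subsection{Optimality of the amplitude bound}
Let $k=\overline{\F}_p$. Petrov's theorem \cite[Theorem~1.1]{Petrov} provides a smooth
projective scheme $\mathbf{X}$ over $W(k)$, of relative dimension $p+1$, whose special
fibre $X$ satisfies
\begin{equation}\label{equation-Petrov}
\dim H^p_{\dR}(X)<\sum_{i+j=p}\dim H^j(X,\Omega^i_X).
\end{equation}

\begin{thm}\label{thm-sharp}
The category $\Perf(\mathbf{X})$ is smooth and proper over $W(k)$. Its reduction
$\mc{C}=\Perf(X)$ satisfies $\HH_i(\mc{C}/k)=0$ for $|i|>p+1$, and $(*)$ does not
degenerate for $\mc{C}$.
\begin{proof}
The first statement holds because $\mathbf{X}$ is smooth and proper. The vanishing is
Lemma \ref{lemma-edge}(1). By \eqref{equation-Petrov} and Theorem \ref{thm-main} we have
$\df_{\rm nc}(X)=4\rho_p(X)>0$.
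\end{proof}
\end{thm}

\begin{remark}
The Hochschild cohomology of this category vanishes in degrees $\geq 2p+3$. Hence the
number $2p$ in Kaledin's hypothesis cannot be raised to $2p+3$. We do not decide whether
it can be raised to $2p+1$ or $2p+2$.
\end{remark}

\section{Gauss-Manin connection and Shimura curves}\label{section-Kuga}

\subsection{}\label{subsection-Shimura}
In this section $p\geq 5$ and $k=\F_p$. Let $D$ be an indefinite quaternion division
algebra over $\Q$ that is split at $p$, with maximal order $\OO_D$. Fix an integer
$N\geq 5$ prime to $p$ and to the discriminant of $D$. Abelian surfaces with
$\OO_D$-action and $\Gamma_1(N)$-structure are classified by a smooth projective curve
$\mathbf{C}$ over $\Z_p$ with geometrically connected fibres \cite[\S4]{DT},
\cite{Buzzard}. Its genus is at least $2$, because its complex points form a quotient
of the upper half plane by a torsion-free cocompact group. We denote by
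$\mathbf{A}\xr{}\mathbf{C}$ the universal abelian surface, by $A\xr{}C$ its special
fibre, and by $K$ the function field of $C$.

An isomorphism $\OO_D\otimes\Z_p\cong M_2(\Z_p)$ induces a decomposition
$$
H^1_{\dR}(A/C)=H\oplus H,
$$
which respects the Gauss-Manin connection $\nabla$, the Hodge filtration and the
conjugate filtration. The bundle $H$ has rank two. The two filtrations are given by line
subbundles $\omega\subset H$ and $U\subset H$, respectively. The Kodaira-Spencer map
\begin{equation}\label{equation-KS}
\omega\xr{}(H/\omega)\otimes\Omega^1_C
\end{equation}
is an isomorphism, and $\Omega^1_C\cong\omega^{2}$ \cite[\S4]{DT}.

\begin{thm}\label{thm-Kuga}
Let $r\geq p$ and let $X=A\times_C\dots\times_CA$, with $r$ factors. Then
$\df_{\rm nc}(X)\geq\df_{\dR}(X)>0$.
\end{thm}

Until \ref{subsection-Kuga-proof} we take $r=p$, and we denote by $\pi:X\xr{}C$ the
projection. The de Rham cohomology of the abelian variety $X_K$ is the exterior algebra
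on $H_K^{\oplus 2p}$. Its associated graded algebra for the Hodge filtration is the Hodge
cohomology of $X_K$.

\subsection{}
We first determine the horizontal sections. By a theorem of Katz
\cite[Theorem~3.2]{Katz}, the subbundle $U$ is stable under $\nabla$, the $p$-curvature
vanishes on $U$ and on $H/U$, and the induced map from $H/U$ to $U$ is identified, up to
sign, with the Frobenius pullback of \eqref{equation-KS}. In particular, the
$p$-curvature of $H$ is not zero.

Since $\omega$ is not stable under $\nabla$, we have $H_K=\omega_K\oplus U_K$. By
Cartier descent we can choose generators $v$ of $\omega_K$ and $w$ of $U_K$ such that
$w$ and the class of $v$ in $H_K/U_K$ are horizontal. Thus
$$
\nabla w=0,\qquad \nabla v=w\otimes\eta,\qquad 0\neq\eta\in\Omega^1_K.
$$
Let $v_i,w_i$, for $1\leq i\leq 2p$, be the resulting basis of $H_K^{\oplus 2p}$. The
monomials in these elements form a basis of $H^*_{\dR}(X_K/K)$. The $a$-th step of the
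Hodge filtration is spanned by the monomials that contain at least $a$ of the $v_i$.

\begin{lemma}\label{lemma-horizontal}
The coordinates of a horizontal element of $H^*_{\dR}(X_K/K)$ with respect to the
monomial basis lie in $K^p$.
\begin{proof}
Let $\nu$ be the $K$-linear derivation of the exterior algebra with $\nu(v_i)=w_i$ and
$\nu(w_i)=0$. Then $\nabla=d+\nu\otimes\eta$, where $d$ differentiates the coordinates.
Let $\theta$ be a nonzero derivation of $K$. The $p$-curvature
$\psi=\nabla_\theta^p-\nabla_{\theta^p}$ is a $K$-linear derivation of the exterior
algebra. By Katz's theorem, $\psi(w_i)=0$ and $\psi(v_i)=cw_i$, with $c\in K^\times$
independent of $i$. Hence $\psi=c\nu$. If $\nabla x=0$, then $\psi(x)=0$. This gives
$\nu(x)=0$, and therefore $dx=0$.
\end{proof}
\end{lemma}

\subsection{}
Next we construct classes in Hodge cohomology.

\begin{lemma}\label{lemma-class}
There is a class $\xi\in H^{p-1}(X,\Omega^{p+1}_{X/C}\otimes\pi^*\omega^{-2})$ with the
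following properties:
\begin{enumerate}
\item The restriction of $\xi$ to $X_K$ is not zero.
\item For every $f\in H^0(C,\omega^2)$, the class $f\xi$ lies in the image of
$$H^{p-1}(X,\Omega^{p+1}_X)\xr{}H^{p-1}(X,\Omega^{p+1}_{X/C}).$$
\end{enumerate}
\begin{proof}
Since $C$ is a curve, the exact sequences
\begin{equation}\label{equation-Koszul}
0\xr{}\pi^*\Omega^1_C\otimes\Omega^{a-1}_{X/C}\xr{}\Omega^a_X\xr{}\Omega^a_{X/C}\xr{}0
\end{equation}
exhibit $\bigoplus_a\Omega^a_X[-a]$ as a square-zero extension of
$\bigoplus_a\Omega^a_{X/C}[-a]$. We tensor this extension with the algebra
$\bigoplus_{m\in\Z}\pi^*\omega^m$. Its boundary map on cohomology is an odd derivation
for the total degree. Moving the factor $\Omega^1_C[-1]$ to the left and using
$\Omega^1_C\cong\omega^2$, we obtain maps
$$
\delta:H^b(X,\Omega^a_{X/C}\otimes\pi^*\omega^m)\xr{}
H^{b+1}(X,\Omega^{a-1}_{X/C}\otimes\pi^*\omega^{m+2})
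$$
that satisfy $\delta(xy)=\delta(x)y+x\delta(y)$ and vanish for $a=0$.

We have $\Omega^1_{X/C}=\pi^*\omega^{\oplus 2p}$. Let
$\epsilon_i\in H^0(X,\Omega^1_{X/C}\otimes\pi^*\omega^{-1})$ be the inclusion of the
$i$-th summand. Then $\delta^2(\epsilon_i)=0$, and the Leibniz rule gives
\begin{equation}\label{equation-Leibniz}
\delta^n(\epsilon_1\cdots\epsilon_{2p})=n!\sum_{|I|=n}\epsilon_I,
\end{equation}
where $I$ runs through subsets of $\{1,\dots,2p\}$, and $\epsilon_I$ is obtained from
$\epsilon_1\cdots\epsilon_{2p}$ by replacing $\epsilon_i$ with $\delta(\epsilon_i)$ for
all $i\in I$. We set
$$
\xi:=\delta^{p-1}(\epsilon_1\cdots\epsilon_{2p}).
$$
This class has $a=p+1$, $b=p-1$ and $m=-2p+2(p-1)=-2$, as required.

By \eqref{equation-Leibniz} for $n=p$ we have $\delta(\xi)=0$. Hence $\delta(f\xi)=0$,
and (2) follows from the cohomology sequence of \eqref{equation-Koszul}.

For (1) we trivialize $\omega_K$ by $v$. Then $\epsilon_i$ restricts to $v_i$. On
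$1$-forms, $\delta$ is the Kodaira-Spencer map up to sign, so $\delta(\epsilon_i)$
restricts to a nonzero multiple of the class of $w_i$ in $H^1(X_K,\OO)$. The
$\epsilon_I$ therefore restrict to nonzero multiples of distinct monomials. Since
$(p-1)!\neq 0$ in $K$, \eqref{equation-Leibniz} proves (1).
\end{proof}
\end{lemma}

\subsection{}\label{subsection-Kuga-proof}
\begin{proof}[Proof of Theorem \ref{thm-Kuga}]
We begin with $\df_{\dR}(X)>0$. By means of the zero section, the $p$-th fibre power of
$A$ is a retract of the $r$-th. Its spectral sequence is thus a direct summand, and we
may assume $r=p$.

The quotients of global $1$-forms on $C$ generate a subfield of $K$ of index at most
$2$, because the genus is at least $2$. Since $[K:K^p]=p$, there are nonzero sections
$f_1,f_2\in H^0(C,\omega^2)$ with $f_1/f_2\not\in K^p$. By Lemma \ref{lemma-class} we can
lift $f_i\xi$ to $H^{p-1}(X,\Omega_X^{p+1})$.

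Suppose that the Hodge-to-de Rham spectral sequence of $X$ degenerates. Then these
classes lift further to $H^{2p}(X,\Omega_X^{\geq p+1})$. Let $x_1,x_2$ be their images in
$H^{2p}_{\dR}(X_K/K)$. They come from the absolute de Rham cohomology of $X$, so they
are horizontal by the construction of $\nabla$ in \cite{KO}. They lie in the step $p+1$
of the Hodge filtration, and their classes in the graded piece are the restrictions of
$f_1\xi$ and $f_2\xi$. Choose a monomial that occurs in the restriction of $\xi$. The
corresponding coordinates of $x_1$ and $x_2$ are nonzero and have quotient $f_1/f_2$.
This contradicts Lemma \ref{lemma-horizontal}.

Now let $r\geq p$ be arbitrary. Since $\dim A=3<p$, Proposition \ref{proposition-HKR}
shows that
$$
\sum_n\dim\HH_n(X)=\sum_{i,j}\dim H^j(X,\Omega^i_X).
$$
Moreover, $\HP(X)$ has a complete and exhaustive filtration with graded pieces
$R\Gamma_{\dR}(X)[2n]$, $n\in\Z$ (\cite[Theorem~1.17]{BMS}; see also \cite[\S3]{ABM}).
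Therefore
$$
\dim\HP_0(X)+\dim\HP_1(X)\leq\sum_n\dim H^n_{\dR}(X),
$$
and we conclude that $\df_{\rm nc}(X)\geq\df_{\dR}(X)$.
\end{proof}

\begin{corollary}
For $p\geq 5$ and $r\geq p$, the category of perfect complexes on the $r$-th fibre power
of $\mathbf{A}$ over $\mathbf{C}$ is not the base change to $\Z_p$ of a smooth and proper
category over the $p$-complete sphere spectrum.
\begin{proof}
Otherwise $(*)$ would degenerate for its reduction modulo $p$, by \cite[\S3]{Mathew}.
\end{proof}
\end{corollary}

\appendix

\section{Hochschild homology of fibre products}

Here we check that the HKR decomposition in dimension less than $p$ passes to fibre
products, whose dimension may be arbitrarily large.

\subsection{}
For a $k$-scheme $Y$, let $\mc{B}_Y$ be the sheafification of the normalized Hochschild
complex of $\OO_Y$. The shuffle product makes it a sheaf of graded commutative dg
$\OO_Y$-algebras \cite[\S4.2]{Loday}. If $Y$ is separated and of finite type, its
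hypercohomology is $\HH_*(Y)$ \cite{Keller}. If $Y$ is smooth, the homology algebra of
$\mc{B}_Y$ is $\Omega^*_Y:=\bigoplus_n\Omega^n_Y[n]$, in every characteristic
\cite[\S3.4]{Loday}. We regard $\Omega^*_Y$ as a dg algebra with zero differential.

Suppose that $Y$ is smooth and $\dim Y<p$. We define $\mu_Y:\mc{B}_Y\xr{}\Omega^*_Y$ by
$$
\mu_Y(a_0\otimes\dots\otimes a_n)=\frac{1}{n!}\,a_0\,da_1\wedge\dots\wedge da_n
\qquad\text{for $n<p$,}
$$
and by zero for $n\geq p$. This map kills boundaries. It is multiplicative in total
degree $<p$, because there are $\binom{m+n}{m}$ shuffles of type $(m,n)$, and in total
degree $\geq p$, because the target vanishes there. On homology it is the identity in
degrees $0$ and $1$, hence in all degrees. Thus $\mu_Y$ is a quasi-isomorphism of dg
algebras. It is functorial among smooth schemes of dimension $<p$.

\begin{proposition}\label{proposition-HKR}
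Let $Y_1,\dots,Y_r$ and $C$ be smooth and proper $k$-schemes of dimension $<p$, and let
$Y_i\xr{}C$ be smooth morphisms. Set $X=Y_1\times_C\dots\times_CY_r$. Then
$$
\HH_n(X)\cong\bigoplus_jH^j(X,\Omega_X^{n+j})\qquad\text{for all $n$.}
$$
\begin{proof}
Let $\mc{A}$ and $\mc{A}_i$ be the pullbacks of $\mc{B}_C$ and $\mc{B}_{Y_i}$ to $X$, as
dg $\OO_X$-algebras. The projections are flat, so their homology algebras are the
pullbacks of $\Omega^*_C$ and $\Omega^*_{Y_i}$. Each $\mc{A}_i$ is an $\mc{A}$-algebra,
and we set
$$
\mc{D}:=\mc{A}_1\otimes^L_{\mc{A}}\dots\otimes^L_{\mc{A}}\mc{A}_r.
$$
Functoriality gives morphisms of $\mc{A}$-algebras $\mc{A}_i\xr{}\mc{B}_X$. The maps
$\mu_C$ and $\mu_{Y_i}$ give morphisms of $\mc{A}$-algebras
$\mc{A}_i\xr{}\Omega^*_X$. By multiplying we obtain
$$
\mc{B}_X\longleftarrow\mc{D}\longrightarrow\Omega^*_X.
$$
Since $Y_i\xr{}C$ is smooth, $H_*(\mc{A}_i)$ is locally free of finite rank over
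$H_*(\mc{A})$. On stalks, $\mc{A}_i$ is therefore quasi-isomorphic to a finite direct
sum of shifts of $\mc{A}$. It follows that
$$
H_*(\mc{D})=H_*(\mc{A}_1)\otimes_{H_*(\mc{A})}\dots\otimes_{H_*(\mc{A})}H_*(\mc{A}_r).
$$
Both arrows induce the wedge product from this algebra to $\Omega^*_X$. This is an
isomorphism, because $\Omega^1_X$ is the pushout of the pullbacks of the
$\Omega^1_{Y_i}$ along the pullback of $\Omega^1_C$. Hence $\mc{B}_X$ and $\Omega^*_X$
are quasi-isomorphic, and we pass to hypercohomology.
\end{proof}
\end{proposition}

\end{document}
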